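\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof for multipliers of Laplace transform type]
{A Short Proof of the Weighted Estimates for Laguerre and Hermite
Multipliers of Laplace Transform Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De N\'apoli, Drelichman and Dur\'an
on weighted $L^p-L^q$ bounds for Laguerre multipliers of Laplace--Stieltjes
transform type. One computation, valid for every $\alpha>-1$, dominates the
operator by a convolution on the real line. It also doubles the admissible
interval for the sum of the weight exponents, and neither end of the
resulting interval can be moved.
\end{abstract}

\maketitle

\section{Introduction}

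This note gives a direct proof of the weighted inequalities for multipliers of
Laplace transform type found by P. L. De N\'apoli, I. Drelichman and
R. G. Dur\'an \cite{DDD}. Fix $\alpha>-1$ and put $d\mu=x^\alpha\,dx$ on
$\R_+=(0,\infty)$. The Laguerre functions
\[
l_k^\alpha(x)=\Big(\frac{k!}{\Gamma(k+\alpha+1)}\Big)^{1/2}e^{-x/2}L_k^\alpha(x),
\qquad k=0,1,2,\dots,
\]
form an orthonormal basis of $L^2(\mu)$. With $\langle f,g\rangle=\int fg\,d\mu$,
the operators in question are defined on $L^2(\mu)$ by
\begin{equation}\label{mult}
M_{\alpha,m}f=\sum_{k=0}^\infty m_k\langle f,l_k^\alpha\rangle\, l_k^\alpha,
\qquad m_k=\int_0^\infty e^{-kt}\,d\Psi(t).
\end{equation}

The model case is the fractional integral, $m_k=(k+1)^{-\sigma}$. Weighted
bounds for it were proved by G. Gasper, K. Stempak and W. Trebels \cite{GST},
by Gasper and Trebels \cite{GT}, and by A. Nowak and Stempak \cite{NS1}. The
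proof in \cite{DDD} for general $\Psi$ starts with $\alpha\ge0$, where it uses
a twisted generalized convolution, Abel summation of its kernel, and a case
analysis of an angular integral. It then reaches $-1<\alpha<0$ through the
weighted transplantation theorem of \cite{GHSTV}.

Later work suggests a second route. A Gaussian bound for the time derivative of
the heat kernel (compare \cite{NSz}) reduces the problem to the Riesz
potentials of the Hankel transform, whose two-weight inequalities were
characterized by Nowak and Stempak \cite{NS3}. This avoids transplantation, but
it requires the two-weight theory of a kernel that takes three different forms,
for orders below, equal to and above $\frac12$. It also needs a separate
argument when the two spaces coincide, since homogeneity then forces the order
of the potential to be zero.

Our proof uses neither transplantation nor any weighted inequality. It gives
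the following statement. Throughout, $1<p\le q<\infty$ and
\[
\theta=\frac1p-\frac1q .
\]

\begin{theorem}\label{main}
Let $\alpha>-1$ and $\sigma>0$, and suppose that
\begin{enumerate}
\item[(H1)] $\int_0^\infty|d\Psi|(t)<\infty$;
\item[(H2)] $|\Psi(t)|\le Ct^\sigma$ on some interval $[0,\delta]$, $\delta>0$.
\end{enumerate}
Let $a<\frac{\alpha+1}{p'}$, $b<\frac{\alpha+1}{q}$ and
\begin{equation}\label{range}
-\sigma-\alpha\theta\le a+b\le\sigma-(\alpha+1)\theta,
\end{equation}
the left inequality being strict if $p=q$. Then $M_{\alpha,m}$ has a bounded
extension satisfying
\begin{equation}\label{goal}
\|M_{\alpha,m}f\|_{L^q(\R_+,x^{\alpha-bq})}\le C\|f\|_{L^p(\R_+,x^{\alpha+ap})}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{DDD}, where $\sigma<\alpha+1$ and the lower
bound is $a+b\ge-(\alpha+\frac12)\theta$. Indeed, $-(\alpha+\frac12)\theta$ is
the average of the two bounds in \eqref{range}, so the range of \cite{DDD} is
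the upper half of ours.

The proof relies on three classical facts, stated where they are used: the
Hille--Hardy formula, the leading asymptotics of the Bessel function $I_\nu$,
and the Hardy--Littlewood--Sobolev inequality on $\R$. Several of its devices
are borrowed. The final passage to a convolution on the multiplicative group
comes from \cite{DDD}. The hyperbolic tangent as a time variable is usually
credited to S. Meda and appears, for example, in \cite{CR,NSz}. Derivative
bounds like Lemma \ref{derivative} are standard; see \cite{BD,NSz}.

The main shortcut is Lemma \ref{majorant}. It trades the decay caused by the
potential term of the Laguerre operator for a homogeneous majorant whose degree
and whose singularity on the diagonal are separate parameters. We match the
first to the weights and the second to $p$ and $q$. No cases in $\alpha$ or
$\sigma$ arise, and the operator is never split into local and global parts.
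The same decay was exploited for potential operators by B. Bongioanni and
J. L. Torrea \cite{BT} and in the sharp kernel estimates of \cite{NS2}. The
latter, together with those of \cite{NS3}, are the closest antecedents of the
lemma.

As in \cite{DDD}, there is a consequence for the normalized Hermite functions
$h_k$. Let $M_{H,m}$ be the operator on $L^2(\R)$ with $M_{H,m}h_k=m_kh_k$,
where $m_k$ is as in \eqref{mult}.

\begin{theorem}\label{hermite}
Suppose that {\rm(H1)} and {\rm(H2)} hold with $\sigma>0$. Let $a<\frac1{p'}$,
$b<\frac1q$ and $|a+b|\le2\sigma-\theta$, with $a+b\ne-2\sigma$ if $p=q$. Then
$M_{H,m}$ extends boundedly from $L^p(\R,|x|^{ap})$ to $L^q(\R,|x|^{-bq})$.
\end{theorem}

Section 2 contains the whole proof of Theorem \ref{main}. Sections 3 and 4
carry the result over to other Laguerre systems and to Hermite expansions.
Section 5 shows that the bounds in \eqref{range} are optimal.

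\section{Proof of the theorem for Laguerre expansions}

There are three steps. We bound the multiplier by a positive integral operator,
we estimate the kernel of that operator, and we recognize a convolution.
Constants $C$ depend only on $\Psi$ and on the fixed exponents. A \emph{test
function} is a bounded measurable function with compact support in $\R_+$.

\subsection{Step 1: reduction to a positive kernel}

For $0<r\le1$ put
\[
w=\Big(\frac{1-r}{1+r}\Big)^2,\qquad
K_r(x,y)=\sum_{k=0}^\infty w^k\,l_k^\alpha(x)\,l_k^\alpha(y).
\]
Thus $w=e^{-t}$ when $r=\tanh(t/4)$, and
$K_1(x,y)=e^{-(x+y)/2}/\Gamma(\alpha+1)$. The Hille--Hardy formula
\cite[(4.17.6)]{Leb} states that
\[
K_r(x,y)=(1-w)^{-\alpha-1}\exp\Big(-\frac{1+w}{1-w}\,\frac{x+y}2\Big)
\Big(\frac z2\Big)^{-\alpha}I_\alpha(z),\qquad z=\frac{2\sqrt{xyw}}{1-w}.
\]
In terms of $r$ and of the entire function
$\Phi(z)=e^{-z}(z/2)^{-\alpha}I_\alpha(z)$, this reads
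\begin{equation}\label{HH}
K_r(x,y)=\Big(\frac{(1+r)^2}{4r}\Big)^{\alpha+1}e^{-Q}\,\Phi(z),
\end{equation}
where
\begin{gather*}
z=\frac{\sqrt{xy}}2\Big(\frac1r-r\Big),\qquad
Q=\frac{(\sqrt x-\sqrt y)^2}{4r}+\frac{r(\sqrt x+\sqrt y)^2}{4},\\
z+Q=\frac{x+y}4\Big(\frac1r+r\Big).
\end{gather*}
In particular, $K_r(x,y)$ is smooth on $(0,1]\times\R_+^2$.

\begin{lemma}\label{domination}
Assume {\rm(H1)} and {\rm(H2)}, and let
\[
N(x,y)=K_1(x,y)+\int_0^1r^\sigma|\partial_rK_r(x,y)|\,dr .
\]
Then $|M_{\alpha,m}f(x)|\le C\int N(x,y)|f(y)|\,d\mu(y)$ almost everywhere, for
every test function $f$.
\end{lemma}

\begin{proof}
Write $\psi(r)=\Psi(t)$ for $r=\tanh(t/4)$. The hypotheses give $\Psi(0)=0$ and
$|\Psi(t)|\le C\min(t,1)^\sigma$, so $|\psi(r)|\le Cr^\sigma$. Integration by
parts gives
\[
m_k=-\int_0^\infty\Psi(t)\,\partial_t(e^{-kt})\,dt
=-\int_0^1\psi(r)\,\partial_r(w^k)\,dr,\qquad k\ge1.
\]
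Let $g$ be another test function. The numbers
$c_k=\langle f,l_k^\alpha\rangle\langle g,l_k^\alpha\rangle$ are absolutely
summable. Since the series defining $K_r$ also converges in
$L^2(\mu\times\mu)$,
\[
S(r):=\iint K_r(x,y)f(y)g(x)\,d\mu(y)\,d\mu(x)=\sum_{k=0}^\infty c_kw^k .
\]
As $\psi$ is bounded and $\int_0^1|\partial_r(w^k)|\,dr\le1$, Fubini's theorem
yields
\[
\langle M_{\alpha,m}f,g\rangle=\sum_{k=0}^\infty m_kc_k
=m_0S(1)-\int_0^1\psi(r)S'(r)\,dr .
\]
We may differentiate $S$ under the integral sign, because $K_r$ is smooth and
the supports are compact. Hence
$|\langle M_{\alpha,m}f,g\rangle|\le C\iint N(x,y)|f(y)g(x)|\,d\mu(y)\,d\mu(x)$.
Since $g$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Step 2: a homogeneous bound for the kernel}

Set
\[
u=\frac{x+y}{r},\qquad D=\frac{|x-y|}{x+y}\le1 .
\]

\begin{lemma}\label{derivative}
For $0<r\le1$ and $x,y>0$,
\[
|r\partial_rK_r(x,y)|\le C\,r^{-\alpha-1}(1+u)^{-\alpha-\frac12}\,
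e^{-(D^2+r^2)u/16}.
\]
\end{lemma}

\begin{proof}
Recall that $(z^{-\nu}I_\nu(z))'=z^{-\nu}I_{\nu+1}(z)$, and that
$I_\nu(z)=(2\pi z)^{-1/2}e^z(1+O(1/z))$ as $z\to+\infty$
\cite[\S\S5.7, 5.11]{Leb}. The leading terms therefore cancel in
$\Phi'(z)=e^{-z}(z/2)^{-\alpha}(I_{\alpha+1}(z)-I_\alpha(z))$, and
\[
|\Phi(z)|+(1+z)|\Phi'(z)|\le C(1+z)^{-\alpha-\frac12},\qquad z\ge0 .
\]
Now apply $r\partial_r$ to \eqref{HH}. The first factor gets multiplied by the
bounded quantity $(\alpha+1)\frac{r-1}{r+1}$. For the other two we use
\[
|r\partial_rQ|\le Q,\qquad |r\partial_rz|\le z+Q,\qquad
1\le\frac{1+z+Q}{1+z}\le1+Q .
\]
Since any power of $1+Q$ is $O(e^{Q/2})$, we obtain, for either sign of
$\alpha+\frac12$,
\begin{align*}
|r\partial_rK_r|&\le Cr^{-\alpha-1}(1+Q)e^{-Q}(1+z)^{-\alpha-\frac12}\\
&\le Cr^{-\alpha-1}e^{-Q/2}(1+z+Q)^{-\alpha-\frac12}.
\end{align*}
Finally, $u/4\le z+Q\le u/2$, and the inequalities
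$x+y\le(\sqrt x+\sqrt y)^2\le2(x+y)$ give $Q\ge(D^2+r^2)u/8$.
\end{proof}

\begin{lemma}\label{majorant}
Suppose that $\tau\le\sigma$, that $\gamma:=\alpha+1-\tau>0$, and that
$\lambda\in(0,1)$ satisfies $\lambda\le\sigma+\tau$. Then
\[
N(x,y)\le C\,(x+y)^{-\gamma}D^{\lambda-1},\qquad x\ne y .
\]
\end{lemma}

\begin{proof}
The term $K_1$ obeys this bound because $\gamma>0$ and $D\le1$. For the
integral, let $\kappa=(\sigma-\tau)/2\ge0$. Since $r\le1$,
\[
r^{\sigma-\tau}(1+u)^\kappa\le(1+r^2u)^\kappa\le Ce^{r^2u/16}.
\]
Combined with Lemma \ref{derivative}, this gives
\[
r^\sigma|r\partial_rK_r|\le Cr^{-\gamma}(1+u)^{-\alpha-\frac12-\kappa}e^{-D^2u/16}.
\]
Here $r^{-\gamma}=(x+y)^{-\gamma}u^\gamma$. The product
$u^\gamma(1+u)^{-\alpha-\frac12-\kappa}$ is at most $Cu^\gamma$ for $u\le1$,
and at most $Cu^{(1-\sigma-\tau)/2}\le Cu^{(1-\lambda)/2}$ for $u\ge1$. As
$dr/r=-du/u$,
\[
\int_0^1r^\sigma|\partial_rK_r|\,dr\le\frac{C}{(x+y)^{\gamma}}
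\Big(\int_0^1u^\gamma\,\frac{du}u
+\int_0^\infty u^{\frac{1-\lambda}2}e^{-D^2u/16}\,\frac{du}u\Big).
\]
The two integrals equal $1/\gamma$ and
$\Gamma(\frac{1-\lambda}2)(D/4)^{\lambda-1}$, and their sum is at most
$CD^{\lambda-1}$.
\end{proof}

\subsection{Step 3: a convolution on the line and end of the proof}

Under the hypotheses of Theorem \ref{main}, put
\[
A=\frac{\alpha+1}{p'}-a>0,\qquad B=\frac{\alpha+1}{q}-b>0,\qquad
\tau=a+b+(\alpha+1)\theta .
\]
Then $\gamma=\alpha+1-\tau=A+B>0$. Condition \eqref{range} says that
$\tau\le\sigma$ and $\theta\le\sigma+\tau$, the latter strictly if $\theta=0$.
So Lemma \ref{majorant} applies with $\lambda=\theta$ if $p<q$, and with
$\lambda=\min(\frac12,\sigma+\tau)$ if $p=q$.

Let $f$ be a test function. Write $x=e^\xi$, $y=e^\eta$ and
\[
F(\eta)=y^{a+\frac{\alpha+1}p}|f(y)|,\qquad G(\xi)=x^B|M_{\alpha,m}f(x)| .
\]
Then \eqref{goal} is the inequality $\|G\|_{L^q(\R)}\le C\|F\|_{L^p(\R)}$. With
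$\varepsilon=\min(A,B)$ we have
\[
|f(y)|\,d\mu(y)=y^AF(\eta)\,d\eta,\qquad
\frac{x^By^A}{(x+y)^{A+B}}\le e^{-\varepsilon|\xi-\eta|},\qquad
D=\tanh\frac{|\xi-\eta|}2 .
\]
Lemmas \ref{domination} and \ref{majorant} therefore give
\[
G\le C\,W*F,\qquad
W(s)=e^{-\varepsilon|s|}\Big(\tanh\frac{|s|}2\Big)^{\lambda-1}
\le Ce^{-\varepsilon|s|/2}|s|^{\lambda-1}.
\]
If $p=q$, we are done because $W\in L^1(\R)$. If $p<q$, then
$W(s)\le C|s|^{\theta-1}$, and we apply the Hardy--Littlewood--Sobolev
inequality \cite[Chapter V, Theorem 1]{Stein}: convolution with
$|s|^{\theta-1}$ is bounded from $L^p(\R)$ to $L^q(\R)$ when $1<p<q<\infty$ and
$\theta=\frac1p-\frac1q$.

This proves \eqref{goal} for test functions, which are dense in
$L^p(\R_+,x^{\alpha+ap})$. If $f$ belongs both to that space and to $L^2(\mu)$,
its truncations converge to it in both norms, so the extension agrees with
\eqref{mult} on $f$. Theorem \ref{main} is proved. \qed

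\section{Multipliers for other Laguerre systems}

Following \cite{AMST} and \cite[Section 3]{DDD}, we reach the other usual
systems by a change of variable. For $\nu>0$ and $\beta\in\R$ let
$Ug(x)=\sqrt\nu\,x^\beta g(x^\nu)$. The functions $Ul_k^\alpha$ form an
orthonormal basis of $L^2(\R_+,x^{\nu(\alpha+1)-2\beta-1})$, and the multiplier
for this basis is $UM_{\alpha,m}U^{-1}$. The choices
$(\nu,\beta)=(1,\frac\alpha2)$, $(2,\alpha+\frac12)$ and $(2,0)$ give the
systems denoted by $\mathcal L_k^\alpha$, $\varphi_k^\alpha$ and
$\psi_k^\alpha$ in \cite{DDD}.

\begin{theorem}\label{systems}
Assume {\rm(H1)} and {\rm(H2)}. Then $UM_{\alpha,m}U^{-1}$ extends boundedly
from $L^p(\R_+,x^{ap})$ to $L^q(\R_+,x^{-bq})$ whenever
\[
a<\nu(\alpha+1)-\beta-\frac1p,\qquad b<\beta+\frac1q,\qquad
\theta-\sigma\le\frac{a+b+\theta}{\nu}\le\sigma,
\]
with $a+b\ne-\nu\sigma$ if $p=q$.
\end{theorem}

\begin{proof}
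Put
\[
\tilde a=\frac{a+\beta+1/p}{\nu}-\frac{\alpha+1}p,\qquad
\tilde b=\frac{b-\beta-1/q}{\nu}+\frac{\alpha+1}q .
\]
Up to constant factors, $U$ is an isometry of $L^p(\R_+,x^{\alpha+\tilde ap})$
onto $L^p(\R_+,x^{ap})$, and of $L^q(\R_+,x^{\alpha-\tilde bq})$ onto
$L^q(\R_+,x^{-bq})$. The stated conditions are those of Theorem \ref{main} for
$\tilde a$ and $\tilde b$.
\end{proof}

\section{Proof of Theorem \ref{hermite}}

For $j=0,1$, the function $h_{2k+j}$ has the parity of $j$ and equals
$\pm2^{-1/2}\varphi_k^{j-1/2}$ on $\R_+$. Thus $M_{H,m}$ acts on functions of
that parity as the multiplier $(m_{2k+j})_{k\ge0}$ for the system
$\varphi_k^{j-1/2}$. We have $m_{2k+j}=\int_0^\infty e^{-kt}\,d\Psi_j(t)$ with
\[
\Psi_j(t)=\int_0^{t/2}e^{-js}\,d\Psi(s)
=e^{-jt/2}\Psi(t/2)+j\int_0^{t/2}e^{-js}\Psi(s)\,ds .
\]
The first expression shows that $\Psi_j$ satisfies (H1), and the second that it
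satisfies (H2). For $\alpha=j-\frac12$, $\nu=2$ and $\beta=j$, the conditions
of Theorem \ref{systems} become
\[
a<j+\frac1{p'},\qquad b<j+\frac1q,\qquad |a+b|\le2\sigma-\theta,
\]
with $a+b\ne-2\sigma$ if $p=q$. They hold for both values of $j$. Since the
weights are even, the projections onto even and odd functions are bounded, and
adding the two estimates finishes the proof. \qed

\section{An example and final remarks}

The fractional integral, for which
$d\Psi=\Gamma(\sigma)^{-1}t^{\sigma-1}e^{-t}\,dt$, shows that neither bound in
\eqref{range} can be relaxed. Suppose that it satisfies \eqref{goal}. Take an
interval $J\subset[R,2R]$ and $f=g=\chi_J$. In the notation of Step 1,
$\langle M_{\alpha,m}f,g\rangle=\int_0^1S(r)\psi'(r)\,dr$. Here $K_r$ and
$\psi'$ are positive, and $\psi'(r)$ is comparable to $r^{\sigma-1}$ for
$r\le\frac12$. By H\"older's inequality and \eqref{goal}, the same quantity is
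at most $CR^{a+b}\mu(J)^{1+\theta}$. Hence, for $0<\rho\le\frac14$,
\[
\rho^\sigma\mu(J)^{1-\theta}
\min\{K_r(x,y):x,y\in J,\ \rho\le r\le2\rho\}\le CR^{a+b}.
\]
We evaluate the minimum from \eqref{HH}, noting that $\Phi(z)$ is comparable to
$(1+z)^{-\alpha-1/2}$ for $z\ge0$.
\begin{enumerate}
\item Let $J=[R,2R]$, $\rho=R$ and $R\to0$. Then $Q$ and $z$ stay bounded, so
$K_r$ is comparable to $R^{-\alpha-1}$. We get
$R^{\sigma-(\alpha+1)\theta}\le CR^{a+b}$, that is,
$a+b\le\sigma-(\alpha+1)\theta$.
\item Let $J=[R,R+1]$, $\rho=1/R$ and $R\to\infty$. Then $Q$ stays bounded and
$z$ is comparable to $R^2$, so $K_r$ is comparable to $R^{-\alpha}$. We get
$R^{-\sigma-\alpha\theta}\le CR^{a+b}$, that is,
$a+b\ge-\sigma-\alpha\theta$.
\end{enumerate}
We make no claim about the endpoint $p=q$, $a+b=-\sigma$, which lies outside
the range of \cite{DDD}.

Lastly, once the integration by parts in Lemma \ref{domination} is done, (H1)
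enters only through the boundedness of $\Psi$. Theorem \ref{main} therefore
remains true when $m_0$ is arbitrary and
$m_k=k\int_0^\infty e^{-kt}\Psi(t)\,dt$ for $k\ge1$, where $\Psi$ is any
measurable function with $|\Psi(t)|\le C\min(t,1)^\sigma$.

\end{document}
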